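\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rr}{{r\times r}}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
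\newcommand{\uw}{\overline w}
\newcommand{\lw}{\underline w}

\begin{document}

\title{Semi-Fredholm Toeplitz operators on $H^p$,\\
inner factors and mean winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Toeplitz operator with a bounded square matrix symbol is
bounded below on $H^p$, $1<p<\infty$, if and only if its symbol is the
product of the symbol of an invertible Toeplitz operator and an inner
matrix function. For symbols that are continuous on the real line, we
deduce an exact description of the determinants that are compatible with
the semi-Fredholm property, for every $p$ and every matrix size. We also
obtain sharp bounds for the index in terms of a mean winding number of
the determinant.
\end{abstract}

\section{Introduction and main results}

Throughout the paper, $1<p<\infty$, $q=p/(p-1)$, and $H^p$ is the Hardy
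space of the upper half-plane $\C_+$, regarded as a subspace of
$L^p(\R)$. The subscripts $r$ and $\rr$ indicate spaces of columns and of
square matrices, $\one$ is the identity matrix, and $\CG\mathcal A$ is
the group of invertible elements of an algebra $\mathcal A$. A function
$G\in L^\infty_\rr$ defines the Toeplitz operator
\[
T_Gf=P_+(Gf),\qquad f\in H^p_r,
\]
where $P_+$ is the Riesz projection. A function $\Theta\in H^\infty_\rr$
is \emph{inner} if it is unitary a.e.\ on $\R$. We put
$\ph(z)=(z-i)/(z+i)$.

An operator with closed range belongs to $\Phi_+$ if its kernel is finite
dimensional, and to $\Phi_-$ if its cokernel is. In both cases it is
called semi-Fredholm, and its index is
$\Ind=\dim\operatorname{Ker}-\dim\operatorname{Coker}$. The Fredholm
operators form the class $\Phi=\Phi_+\cap\Phi_-$.

Let $C^b$ be the algebra of bounded continuous functions on $\R$. For
$g\in\CG C^b$, $\arg g$ always means a continuous branch of the argument.
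Let $\BMO$ be the space of real functions of bounded mean oscillation,
and let $\BMO^\pm$ consist of the functions $u\pm v$ with $u\in\BMO$ and
$v$ continuous and nondecreasing. Our starting point is the main theorem
of Yakubovich's paper \cite{Y}.

\begin{known}[\cite{Y}]\label{A}
Let $G\in C^b_\rr$. If $T_G\in\Phi_\pm(H^2_r)$, then
$\arg\det G\in\BMO^\pm$. If $T_G\in\Phi(H^2_r)$, then
$\arg\det G\in\BMO$.
\end{known}

This theorem concerns only $p=2$, it gives only a necessary condition,
and the condition does not depend on $r$. We shall find the necessary and
sufficient condition on $\det G$ for every $p$ and $r$. It comes from the
following criterion, in which no continuity is assumed.

\begin{thm}\label{T1}
Let $1<p<\infty$ and $G\in L^\infty_\rr$.

(1) The following are equivalent:
\begin{itemize}
\item[(a)] $T_G$ is bounded below on $H^p_r$;
\item[(b)] $T_G$ has a bounded left inverse on $H^p_r$;
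\item[(c)] $G=G_0\Theta$, where $T_{G_0}$ is invertible on $H^p_r$ and
$\Theta$ is inner.
\end{itemize}

(2) $T_G\in\Phi_+(H^p_r)$ if and only if $G=\ph^{-k}G_0\Theta$, and
$T_G\in\Phi_-(H^p_r)$ if and only if $G=\ph^{k}\Theta^*G_0$, for some
integer $k\ge0$ and some $G_0$, $\Theta$ as in (c).
\end{thm}

Part (1) also holds on the unit circle. The symbols $G_0$ in (c) are
described by Simonenko's theorem (Theorem~\ref{C} below). For example, a
unimodular scalar function $G$ on the circle gives an operator that is
bounded below on $H^p$ exactly when $G=b\,\bar u/u$, where $b$ is inner,
$u$ is outer and $|u|^p$ is a Muckenhoupt $A_p$ weight.

Let $\CH$ be the Hilbert transform on $L^1\big(dx/(1+x^2)\big)$, with the
sign for which $f+i\CH f$ extends analytically to $\C_+$. We put
\[
\CK_p=\Big\{c-\frac2p\,\CH(\log w):\quad c\in\R,\ w\in A_p(\R)\Big\}.
\]
A scalar inner function $b$ is called \emph{meromorphic} if it extends
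analytically across $\R$. Then $\arg b$ is nondecreasing, and its total
increment is $2\pi\deg b$. Here $\deg b=\infty$ unless $b$ is a finite
Blaschke product.

\begin{thm}\label{T2}
Let $1<p<\infty$, $r\ge1$ and $g\in\CG C^b$.

(1) There is $G\in C^b_\rr$ with $\det G=g$ and $T_G\in\Phi_\pm(H^p_r)$
if and only if
\begin{equation}\label{rep}
\arg g=r\psi\pm\arg b+m\arg\ph
\end{equation}
for some $\psi\in\CK_p$, some meromorphic inner function $b$ and some
$m\in\Z$. For every such $G$, the representation can be chosen so that
$\Ind T_G=-m\mp\deg b$.

(2) There is $G\in C^b_\rr$ with $\det G=g$, $T_G\in\Phi(H^p_r)$ and
$\Ind T_G=\varkappa$ if and only if
$\arg g+\varkappa\arg\ph\in r\CK_p$.
\end{thm}

For $p=2$, the Helson--Szeg\H o theorem shows that $r\CK_2$ consists of
the functions $c+u+\CH v$ with $u$, $v$ real and bounded and
$\|u\|_\infty<\pi r/2$. If the size of the matrix is left free, we obtain
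Theorem~\ref{A} for all $p$, together with its converse.

\begin{cor}\label{cor}
Let $1<p<\infty$ and $g\in\CG C^b$. Then $\arg g\in\BMO^\pm$ if and only
if, for some $r$, there is $G\in C^b_\rr$ with $\det G=g$ and
$T_G\in\Phi_\pm(H^p_r)$. The same holds with $\BMO$ and $\Phi$ in place
of $\BMO^\pm$ and $\Phi_\pm$.
\end{cor}

Theorem~\ref{T1} is proved in \S2, and Theorem~\ref{T2} and
Corollary~\ref{cor} in \S3. In \S4 we estimate $\Ind T_G$ by a mean
winding number of $\det G$, which answers Problem~3 of \cite{Y}. We also
show there that no fixed $r$ suffices in Corollary~\ref{cor}. Some open
questions are collected in \S5.

Let us comment on earlier work. Invertibility and Fredholmness on $H^p_r$
were characterized by Simonenko \cite{Si}; see also Rochberg \cite{Ro}
and the books \cite{BS}, \cite{LS}. Factorizations with an infinite index
were studied by Spitkovsky \cite{Sp} and by Dybin and Grudsky \cite{DG},
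and the implication (c)$\Rightarrow$(b) is elementary and well known. For
$p=2$ the converse is a classical consequence of Nehari's theorem.
Another criterion for $p=2$, $r=1$ is due to Hartmann, Sarason and Seip
\cite{HSS}; see the survey \cite{HM}. To our knowledge, the implication
(a)$\Rightarrow$(c) is new for $p\ne2$, even in the scalar case.

For $p=2$, the necessity of \eqref{rep} is close to what is done in
\cite{Y}, where the bound $\pi r/2$ appears in the course of the proof.
Under additional assumptions on $G$, the operators $T_G$ and $T_{\det G}$
are compared in \cite{CRS}.

Our proof starts with a change of density in the manner of Maurey and
Rubio de Francia (see \cite{GR}; for its use with the Helson--Szeg\H o
theorem see \cite{CS}). This yields a whole family of weighted $L^2$
problems. Each of them has its own inner factor, and the difficulty is to
find one that is suitable for $L^p$. We select it by Brouwer's theorem,
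applied to an operator of the kind used in \cite{CJR} to factor $A_p$
weights (compare \cite{BC} for matrix weights). Fixed point theorems were
used earlier to construct weights by Kislyakov and Rutsky; see \cite{Ru}
and the references there.

\section{Proof of Theorem 1}

We begin by passing to the unit circle $\T=\partial\D$. Put
$\ph^\beta=(x-i)^\beta(x+i)^{-\beta}$, with the principal branches, and
define $\wh G$ on $\T$ by
\begin{equation}\label{hat}
\wh G\circ\ph=\ph^{2/p-1}G .
\end{equation}
The map $J_+f=(x+i)^{-2/p}f\circ\ph$ is an isomorphism of $H^p_r(\D)$
onto $H^p_r$. The map $J_-f=(x-i)^{-2/p}\ph\cdot(f\circ\ph)$ is an
isomorphism of $L^p_r(\T)$ onto $L^p_r(\R)$, and it takes the kernel of
$P_+$ onto the kernel of $P_+$. Since $GJ_+f=J_-(\wh Gf)$, the operators
$T_G$ and $T_{\wh G}$ differ only by invertible factors on the two sides.
So it is enough to prove part (1) on the circle.

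Until that is done, all functions are defined on $\T$, integrals are
taken with respect to normalized Lebesgue measure, and $I$ denotes an
arc. We write $H^p_{-,r}$ for the kernel of $P_+$ in $L^p_r$.

We need three known results. The first collects the facts about matrix
$A_p$ weights due to Treil and Volberg \cite{TV}, Nazarov and Treil
\cite{NT}, Volberg \cite{V}, Roudenko \cite{Rou}, and Christ and Goldberg
\cite{CG}, \cite{Go}, in their periodic form.

\begin{known}\label{B}
Let $N\in L^p_\rr$, $N^{-1}\in L^q_\rr$, and put
$k_N(x,y)=\|N(x)N(y)^{-1}\|$. The following are equivalent:
\begin{itemize}
\item[(i)] $NP_+N^{-1}$ is bounded on $L^p_r$;
\item[(ii)] the operators $f\mapsto\chi_IN\,|I|^{-1}\int_IN^{-1}f$ are
bounded on $L^p_r$ uniformly in $I$;
\item[(iii)] $\displaystyle\sup_I\frac1{|I|}\int_I\Big(\frac1{|I|}\int_I
k_N(x,y)^q\,dy\Big)^{p/q}dx<\infty$.
\end{itemize}
If they hold with $p=2$, then
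$f\mapsto\sup_{I\ni x}|I|^{-1}\int_Ik_N(x,y)|f(y)|\,dy$ is bounded on
$L^2$, with a bound that depends only on $r$ and the supremum in (iii).
\end{known}

We call such a function $N$ \emph{$p$-admissible}. For $r=1$ this means
that $|N|^p\in A_p$.

\begin{known}[\cite{Si}, \cite{LS}]\label{C}
Let $G\in\CG L^\infty_\rr$. Then $T_G$ is invertible on $H^p_r$ if and
only if $G=G_-G_+$, where $G_-^*,\,G_+^{-1}\in H^p_\rr$,
$(G_-^*)^{-1},\,G_+\in H^q_\rr$, and $G_-$ is $p$-admissible.
\end{known}

The third result is the matrix Nehari theorem, applied to a Hankel
operator with a unitary symbol.

\begin{known}[see \cite{Pe}]\label{D}
Let $U$ be unitary valued, and suppose that $\|T_Uf\|_2\ge c\|f\|_2$ on
$H^2_r$. Then $\|U-F\|_\infty\le\sqrt{1-c^2}$ for some
$F\in H^\infty_\rr$.
\end{known}

In Lemmas \ref{L1}--\ref{L3}, $U$ is a fixed unitary valued function with
\begin{equation}\label{low}
\|Uf+h\|_p\ge\delta\|f\|_p,\qquad f\in H^p_r,\quad h\in H^p_{-,r},
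\end{equation}
where $\delta>0$. All constants in these lemmas depend only on $\delta$,
$p$ and $r$. Put $\alpha=1-2/p$, and fix $t=t(p)\in(1,\infty)$ with
$t|\alpha|\le1$. For a function $\nu\ge1$ with $\int\nu\le3$, put
\[
\CV(\nu)=\Big\{\mu^\alpha:\quad\mu\ge\nu,\ \int\mu\le5\Big\}.
\]
Every $v\in\CV(\nu)$ satisfies $\int v^{\pm t}\le5$. If $\alpha\ne0$,
then $|\alpha|<1$ implies that $v\mapsto v^{1/\alpha}$ is convex and
monotone on $(0,\infty)$. Hence $\CV(\nu)$ is convex, and by Fatou's
lemma it is closed in $L^t$. Therefore it is weakly compact in $L^t$. For
$\alpha=0$ it consists of the single function $1$.

\begin{lem}\label{L1}
There is $\rho<1$ such that, for every $\nu$ as above, one can find
$v\in\CV(\nu)$ and $\Psi\in H^1_\rr$ with
\begin{equation}\label{pair}
\|vU-\Psi\|\le\rho v\quad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Take finitely many trigonometric polynomials $f_j\in H^p_r$ and
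$h_j\in H^p_{-,r}$, and put
\[
a_1=\Big(\sum|Uf_j+h_j|^2\Big)^{1/2},\qquad
a_2=\Big(\sum|f_j|^2\Big)^{1/2}.
\]
Apply \eqref{low} to sums with random signs. Khintchine's inequality
gives $\|a_2\|_p\le K\|a_1\|_p$ with a constant $K\ge1$. We claim that
\begin{equation}\label{game}
\int(25K^2a_1^2-a_2^2)\,v\ge0
\end{equation}
for some $v\in\CV(\nu)$. We may assume that $a_2\ne0$. Put
$e_i=a_i/\|a_i\|_p$, $\mu=\nu+e_1^p+e_2^p$ and $v=\mu^\alpha$. Then
$v\in\CV(\nu)$, and $\int e_2^2v\le\int\mu\le5$. If $p\ge2$, then
$\int e_1^2v\ge\int e_1^p=1$. If $p<2$, then by H\"older's inequality
\[
1=\int(e_1^2v)^{p/2}\mu^{1-p/2}\le\Big(\int e_1^2v\Big)^{p/2}5^{1-p/2}.
\]
In both cases $\int e_1^2v\ge1/5$, and \eqref{game} follows.

The functions $25K^2a_1^2-a_2^2$ are bounded and form a convex cone. The
set $\CV(\nu)$ is convex and weakly compact. By the minimax theorem, a
single $v\in\CV(\nu)$ satisfies \eqref{game} for all choices of $f_j$,
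$h_j$. Let $\omega$ be an outer function with $|\omega|^2=v$. Then
\[
\|\omega f\|_2\le5K\,\big\|(U\bar\omega/\omega)\,\omega f
+\bar\omega h\big\|_2
\]
for all polynomials $f$, $h$ as above. The functions $\omega f$ are dense
in $H^2_r$, and the functions $\bar\omega h$ are dense in $H^2_{-,r}$. By
Theorem~\ref{D}, there is $F\in H^\infty_\rr$ with
$\|U\bar\omega/\omega-F\|_\infty\le\rho:=(1-(5K)^{-2})^{1/2}$. Take
$\Psi=\omega^2F$.
\end{proof}

Call $(v,\Psi)$ a \emph{Nehari pair} if $v>0$, $\int v^{\pm t}\le5$,
$\Psi\in H^1_\rr$, and \eqref{pair} holds. The Nehari pairs form a convex
set. Define $\sigma\in(1,2)$ by $1/\sigma=1/2+1/(2t)$.

\begin{lem}\label{L2}
To each Nehari pair one can assign a matrix function $\Xi$ with the
following properties.

(1) $\Xi$, $\Xi^{-1}$ and $\Xi^*U$ belong to $H^\sigma_\rr$, and their
norms are bounded by a constant.

(2) Put $k(x,y)=\|\Xi(y)\Xi(x)^{-1}\|$. The operators
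\begin{align*}
\CM f(x)&=\sup_{I\ni x}\frac1{|I|}\int_Ik(x,y)|f(y)|\,dy,\\
\CM'f(y)&=\sup_{I\ni y}\frac1{|I|}\int_Ik(x,y)|f(x)|\,dx
\end{align*}
are bounded on $L^2(v\,dx)$ and on $L^2(v^{-1}dx)$, respectively, with
norms at most a constant $C_0$.

(3) If the pair is a convex combination of finitely many fixed Nehari
pairs, then $\Xi^{\pm1}\in L^1_\rr$ depend continuously on the
coefficients.
\end{lem}

\begin{proof}
By \eqref{pair}, $\|\one-\Psi U^*/v\|\le\rho$. Hence $V=vU\Psi^{-1}$ is
well defined, and
\[
\re V^{\pm1}\ge\eps\one,\qquad\|V^{\pm1}\|\le1/\eps
\]
with a constant $\eps>0$. So $T_V$ and $T_{V^*}$ are invertible on
$H^2_r$, and the inverses have norms at most $1/\eps$. Define
$X,Z\in H^2_\rr$ by $P_+(V^*X)=P_+(VZ)=\one$. Then $Y=X^*V$ and
$Z_1=(VZ)^*$ belong to $H^2_\rr$ and equal $\one$ at the origin. The
function $YZ=(Z_1X)^*$ and its adjoint are both in $H^1_\rr$, so it is a
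constant matrix, namely
\[
Z(0)=\int Z_1Z=\int Z^*V^*Z .
\]
Since $\|Z\xi\|_2\ge\eps|\xi|$ for $\xi\in\C^r$, we get
$\re Z(0)\ge\eps^3\one$. Thus
\begin{equation}\label{inv}
X^{-1}=(Z(0)^*)^{-1}Z_1,\qquad Y^{-1}=Z\,Z(0)^{-1},
\end{equation}
and $X^{\pm1}$, $Y^{\pm1}$ are bounded in $H^2_\rr$ by a constant. Let
$\omega$ be the outer function with $|\omega|^2=v$ and $\omega(0)>0$. We
put $\Xi=\omega X$.

(1) We have $\omega^{\pm1}\in H^{2t}$ and
$\Xi^*U=\omega Y\cdot\Psi/\omega^2$. The last factor is in the Smirnov
class and is bounded by $2$ on $\T$, so it belongs to $H^\infty_\rr$. It
remains to apply H\"older's inequality.

(2) Put $A=X^*X$ and $Q=YX=X^*VX$. Then $Q^{\pm1}\in H^1_\rr$ and
$\re Q^{\pm1}\ge\eps A^{\pm1}$ on $\T$. Let $P_z$ be the Poisson kernel,
and let $A_z$ and $B_z$ be the Poisson integrals of $A$ and $A^{-1}$. For
any matrix $M$ with $\re M>0$, one has $\re(M^{-1})\le(\re M)^{-1}$.
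Therefore
\[
\eps B_z\le\re\big(Q(z)^{-1}\big)\le(\re Q(z))^{-1}\le(\eps A_z)^{-1}.
\]
Put $k_0(x,y)=\|X(y)X(x)^{-1}\|$. Estimating the operator norm by the
Hilbert--Schmidt norm, we obtain
\[
\iint k_0(x,y)^2P_z(x)P_z(y)\,dx\,dy\le\operatorname{tr}(A_zB_z)
\le r\eps^{-2}.
\]
Now $k_0(x,y)=k_{(X^*)^{-1}}(x,y)=k_X(y,x)$. So $(X^*)^{-1}$ and $X$
satisfy condition (iii) of Theorem~\ref{B} for $p=2$, with a uniform
bound. Since $k(x,y)=v(x)^{-1/2}k_0(x,y)\,v(y)^{1/2}$, the assertion
follows from the last part of that theorem.

(3) Let the fixed pairs be $(v_j,\Psi_j)$, and let the coefficients
converge. Then $V$ converges boundedly a.e. Hence $T_V$, $T_{V^*}$ and
their inverses converge strongly, and by \eqref{inv}, $X^{\pm1}$ converge
in $L^2$. Next, $\log v$ converges in $L^2$ by dominated convergence. So
$\omega^{\pm1}$ converge in measure. They are dominated by
$\max_jv_j^{\pm1/2}$, and therefore converge in $L^2$.
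\end{proof}

The next lemma is the main step. It removes the auxiliary weight $v$.

\begin{lem}\label{L3}
There is a function $\Xi$ such that $\Xi,\Xi^{-1},\Xi^*U\in H^\sigma_\rr$
and
\begin{equation}\label{schur}
\frac1{|I|}\iint_{I\times I}\|\Xi(y)\Xi(x)^{-1}\|\,g(x)f(y)\,dx\,dy
\le C\|f\|_p\|g\|_q
\end{equation}
for all arcs $I$ and all $f,g\ge0$.
\end{lem}

\begin{proof}
Fix $n$ and divide $\T$ into $2^n$ equal dyadic arcs. By a step function
we mean a function that is constant on each of them. Let $E$ be the
conditional expectation onto the step functions. Let $\mathcal I_n$ be
the finite family of arcs, including $\T$, that are unions of arcs of the
partition. The step functions $\nu\ge0$ with $\int\nu=1$ form a simplex
$\Delta$.

\emph{A continuous choice of pairs.} Cover $\Delta$ by finitely many
balls $\|\nu-\nu_j\|_\infty<1$ with $\nu_j\in\Delta$, and take a
continuous partition of unity $\{\tau_j\}$ subordinate to this cover. Let
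$(v_j,\Psi_j)$ be the pair that Lemma~\ref{L1} gives for $2+\nu_j$. For
$\nu\in\Delta$, put
\[
(v,\Psi)=\sum_j\tau_j(\nu)\,(v_j,\Psi_j).
\]
This is a Nehari pair. If $\tau_j(\nu)\ne0$, then
$v_j\in\CV(2+\nu_j)\subset\CV(1+\nu)$. By convexity, $v\in\CV(1+\nu)$.
Thus there is a function $\mu$ with
\begin{equation}\label{mu}
\mu\ge\nu,\qquad\int\mu\le5,\qquad v=\mu^{1-2/p},\qquad
v^{-1}=\mu^{1-2/q}.
\end{equation}
Let $\Xi$ and $k$ correspond to $(v,\Psi)$ as in Lemma~\ref{L2}. Define
$\CM_n$ and $\CM_n'$ in the same way as $\CM$ and $\CM'$, but using only
the arcs in $\mathcal I_n$.

\emph{The fixed point.} Put
\[
F_1=E\,\CM_n(\nu^{1/p}),\qquad F_2=E\,\CM_n'(\nu^{1/q}),\qquad
S\nu=F_1^p+F_2^q .
\]
Then $S\nu$ is a strictly positive step function. By Lemma~\ref{L2}(3),
$k\in L^1(\T^2)$ depends continuously on $\nu$. Since $\mathcal I_n$ is
finite, $S$ is continuous. By Brouwer's theorem, the map
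$\nu\mapsto S\nu/\int S\nu$ has a fixed point in $\Delta$. From now on
$\nu$ is this point, so that $\nu>0$ and
\begin{equation}\label{eig}
F_1^p+F_2^q=\lambda\nu,\qquad\lambda=\int F_1^p+\int F_2^q .
\end{equation}

\emph{A bound for $\lambda$.} Let $(s,u)$ be either
$\big(p,\CM_n(\nu^{1/p})\big)$ or $\big(q,\CM_n'(\nu^{1/q})\big)$. By
Lemma~\ref{L2}(2) and \eqref{mu}, in both cases
\[
\int u^2\mu^{1-2/s}\le C_0^2\int\nu^{2/s}\mu^{1-2/s}\le5C_0^2 .
\]
If $s<2$, then Jensen's and H\"older's inequalities give
\[
\int(Eu)^s\le\Big(\int u^2\mu^{1-2/s}\Big)^{s/2}
\Big(\int\mu\Big)^{1-s/2}\le5C_0^s .
\]
If $s\ge2$, then $1-2/s=|\alpha|$. We use the pointwise inequality
$(Eu)^s\le\lambda\nu$ from \eqref{eig} and the fact that $\nu$ is a step
function not exceeding $\mu$:
\[
\int(Eu)^s\le\lambda^{|\alpha|}\int(Eu)^2\nu^{1-2/s}
\le\lambda^{|\alpha|}\int u^2\nu^{1-2/s}\le5C_0^2\lambda^{|\alpha|}.
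\]
Hence $\lambda\le C(1+\lambda^{|\alpha|})$. Since $|\alpha|<1$, $\lambda$
is bounded by a constant that does not depend on $n$.

\emph{The Schur test.} Let $I\in\mathcal I_n$, and let $f,g\ge0$ be step
functions. Write
\[
g(x)f(y)=g(x)\Big(\frac{\nu(y)}{\nu(x)}\Big)^{1/(pq)}\cdot
f(y)\Big(\frac{\nu(x)}{\nu(y)}\Big)^{1/(pq)}
\]
and apply H\"older's inequality for the measure
$|I|^{-1}k(x,y)\,dx\,dy$ on $I\times I$. The functions
$g^q\nu^{-1/p}$ and $f^p\nu^{-1/q}$ are step functions. So the left side
of \eqref{schur} is at most
\[
\Big(\int g^q\nu^{-1/p}F_1\Big)^{1/q}
\Big(\int f^p\nu^{-1/q}F_2\Big)^{1/p}
\le\lambda^{2/(pq)}\|g\|_q\|f\|_p ,
\]
where we used \eqref{eig} again.

\emph{The limit.} Denote the function just constructed by $\Xi_n$. By
Lemma~\ref{L2}(1), along a subsequence $\Xi_n$ and $\Xi_n^{-1}$ converge
weakly in $H^\sigma_\rr$, and hence pointwise in $\D$. So their limits
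are $\Xi$ and $\Xi^{-1}$ for some $\Xi$. The function $\Xi^*U$ is the
weak limit of $\Xi_n^*U$, so it belongs to $H^\sigma_\rr$.

The functions $\Xi_n(y)\Xi_n(x)^{-1}$ are bounded in $L^\sigma(\T^2)$.
Testing on products of functions of one variable, we see that they
converge weakly to $\Xi(y)\Xi(x)^{-1}$. For fixed dyadic step functions
$f$, $g$, the left side of \eqref{schur} is a continuous convex
functional of $\Xi(y)\Xi(x)^{-1}\in L^\sigma_\rr(\T^2)$, so it is weakly
lower semicontinuous. This proves \eqref{schur} for all dyadic step
functions and all $I\in\bigcup_n\mathcal I_n$. The general case follows
by approximation and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) If (c) holds, then $T_G=T_{G_0}T_\Theta$, and
$T_{\Theta^*}T_{G_0}^{-1}$ is a left inverse of $T_G$. Clearly (b)
implies (a).

Assume (a). Then $\|Gf\|_p\ge c\|f\|_p$ on $H^p_r$, hence on every
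$\bar z^nH^p_r$, and hence on $L^p_r$. So $G\in\CG L^\infty_\rr$, and we
can write $G=UG_e$ with $U$ unitary valued and $G_e\in\CG H^\infty_\rr$
(see \cite{LS}). The operator $T_U=T_GT_{G_e^{-1}}$ is bounded below.
Since $P_+$ is bounded, this gives \eqref{low}.

Take $\Xi$ from Lemma~\ref{L3}. Apply \eqref{schur} with $I=\T$, taking
for $g$ the indicator of a set of positive measure on which
$\Xi^{\pm1}$ are bounded. This shows that $\Xi\in L^q_\rr$. Taking this
indicator for $f$, we get $\Xi^{-1}\in L^p_\rr$. Hence $\Xi\in H^q_\rr$
and $\Xi^{-1}\in H^p_\rr$. Put $G_-=(\Xi^*)^{-1}$. Then
$k_{G_-}(x,y)=\|\Xi(y)\Xi(x)^{-1}\|$, so \eqref{schur} implies condition
(ii) of Theorem~\ref{B}. Thus $G_-$ is $p$-admissible.

The function $\Xi^*G=(\Xi^*U)G_e$ belongs to $H^q_\rr$ and is invertible
a.e. The inner--outer factorization of its transpose gives
$\Xi^*G=G_+\Theta$, where $\Theta$ is inner, $G_+\in H^q_\rr$, and
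$\det G_+$ is outer. The entries of $G_+^{-1}$ are in the Smirnov class,
and $G_+^{-1}=\Theta G^{-1}G_-\in L^p_\rr$. So $G_+^{-1}\in H^p_\rr$. By
Theorem~\ref{C}, the symbol $G_0=G\Theta^*=G_-G_+$ gives an invertible
operator. This proves (c).

(2) We return to the line. If $G=\ph^{-k}G_0\Theta$, then
$T_G=T_{\ph^{-k}}T_{G_0}T_\Theta$ is a product of $\Phi_+$ operators.
Conversely, let $T_G\in\Phi_+$. We argue as in \cite[Lemma~2]{Y}. The
subspaces $\operatorname{Ker}T_G\cap\ph^kH^p_r$ are finite dimensional
and decrease to $\{0\}$, so one of them is $\{0\}$. For this $k$, the
operator $T_{\ph^kG}=T_GT_{\ph^k}$ is injective and has closed range, and
part (1) applies to it. The case of $\Phi_-$ follows by passing to the
adjoint operator $T_{G^*}$ on $H^q_r$.
\end{proof}

\section{Proof of Theorem 2}

First we check that, for a continuous symbol, the factors in
Theorem~\ref{T1} are continuous.

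\begin{lem}\label{L4}
Let $G\in C^b_\rr$, let $\Theta$ be inner, and suppose that
$T_{G\Theta^*}$ is invertible on $H^p_r$. Then $\Theta$ extends
analytically across $\R$.
\end{lem}

\begin{proof}
Suppose that $z_n\in\C_+$, $z_n\to x_0\in\R$ and $\det\Theta(z_n)\to0$.
Choose unit vectors $e_n$ with $\Theta(z_n)^*e_n\to0$, and put
$f_n=c_n(x-\bar z_n)^{-1}e_n$, where $c_n$ is such that $\|f_n\|_p=1$.
Then
\[
P_+(\Theta^*f_n)=c_n(x-\bar z_n)^{-1}\Theta(z_n)^*e_n\to0 .
\]
The functions $|f_n|^p$ concentrate at $x_0$, so
$(G-G(x_0))\Theta^*f_n\to0$ in $L^p_r$. Hence $T_{G\Theta^*}f_n\to0$, a
contradiction. Thus $\Theta^{-1}$ is bounded in $\C_+$ near each real
point, and $(\Theta(\bar z)^*)^{-1}$ is the required continuation.
\end{proof}

We shall need the description of $\CK_p$ on the circle. The map
$f\mapsto(x+i)^{-1}f\circ\ph$ intertwines the two Riesz projections.
Hence, by the Hunt--Muckenhoupt--Wheeden theorem, $w_1\in A_p(\T)$ if and
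only if $|x+i|^{p-2}\,w_1\circ\ph\in A_p(\R)$. Also,
$\arg\ph=\mathrm{const}-2\CH\log|x+i|$. So $\psi\in\CK_p$ if and only if
\begin{equation}\label{Kp}
\psi+\Big(\frac2p-1\Big)\arg\ph
=c-\frac2p\,\widetilde{\log w_1}\circ\ph,\qquad
c\in\R,\quad w_1\in A_p(\T),
\end{equation}
where the tilde denotes harmonic conjugation on $\T$.

\begin{lem}\label{L5}
(1) If $h\in\CG L^\infty$ and $h=|h|e^{i\psi}$ with $\psi\in\CK_p$, then
$T_h$ is invertible on $H^p$.

(2) If $G\in C^b_\rr$ and $T_G$ is invertible on $H^p_r$, then
$\arg\det G\in r\CK_p$.
\end{lem}

\begin{proof}
(1) By \eqref{hat} and \eqref{Kp},
$\wh h=e^{ic}\,\overline{ud}\cdot(d/u)$, where $u$ and $d$ are outer,
$|u|^p=w_1$ and $|d|^2=|\wh h|$. Apply Theorem~\ref{C}.

(2) Write $\wh G=G_-G_+$ as in Theorem~\ref{C}. The functions $\det G_+$
and $\overline{\det G_-}$ are outer. Let $\log\det G_+$ and
$\log\det G_-$ be the boundary values of the analytic logarithms inside
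and outside the disc, respectively, and let $\ell$ be their sum. Then
$e^\ell=\det\wh G$ and
\[
\im\ell=c-\frac{2r}p\,\widetilde{\log w_1},\qquad
w_1=\Big|\frac{\det G_-}{\det G_+}\Big|^{p/(2r)}
\asymp|\det G_-|^{p/r}.
\]
Since $|\det G_-(x)/\det G_-(y)|^{1/r}\le k_{G_-}(x,y)$, condition (iii)
of Theorem~\ref{B} shows that $w_1\in A_p(\T)$. It remains to prove that
$\ell$ agrees a.e.\ with a continuous function on $\T\setminus\{1\}$.
Indeed, then $\im\ell\circ\ph$ and $\arg\det G+r(2/p-1)\arg\ph$ differ by
a constant, and \eqref{Kp} holds for $\psi=r^{-1}\arg\det G$.

Fix $\zeta\in\T\setminus\{1\}$ and put $s=\max(p,q,2r)$, $s'=s/(s-1)$.
Take a continuous matrix function $R$ on $\T$ that equals $\wh G$ on an
open arc $J\ni\zeta$ and is uniformly close to the constant
$\wh G(\zeta)$. If it is close enough, then $T_R$ is invertible on both
$H^s_r$ and $H^{s'}_r$, and $\det R$ has a continuous logarithm $L$.

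Theorem~\ref{C} gives a factorization $R=R_-R_+$ for the exponent $s$ and
a factorization $R=R_-'R_+'$ for $s'$. The function
$(R_-')^{-1}R_-=R_+'R_+^{-1}$ and its adjoint are in $H^1_\rr$, so it is
constant. Hence all four functions $R_\pm^{\pm1}$ are in $L^s_\rr$, and
their determinants are in $L^2$. As $L$ is continuous, the functions
$\exp(\pm P_+L)$ and $\exp(\pm(L-P_+L))$ are in $L^2$ by Zygmund's
theorem. So
\[
e^{-P_+L}\det R_+=e^{L-P_+L}/\det R_-
\]
belongs to $H^1\cap\overline{H^1}$ and is constant. This means that
$\log\det R_-+\log\det R_+$ equals $L$ up to a constant.

On $J$ we have $R_-^{-1}G_-=R_+G_+^{-1}$. The right side and its inverse
are in $H^1_\rr$, and so are the adjoints of the left side and of its
inverse. Therefore the two sides glue together to a matrix function that
is analytic and invertible across $J$. Consequently, both differences
$\log\det G_\pm-\log\det R_\pm$ are continuous on $J$, and so is $\ell$.
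\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(1) Since $w\in A_p$ if and only if $w^{-q/p}\in A_q$, we have
$\CK_q=-\CK_p$. By passing to adjoints, it suffices to treat the upper
signs.

Let $G\in C^b_\rr$ and $T_G\in\Phi_+$. By Theorem~\ref{T1},
$\ph^kG=G_0\Theta$. By Lemma~\ref{L4}, the inner function
$b=\det\Theta$ is meromorphic and $G_0\in C^b_\rr$. By Lemma~\ref{L5}(2),
we get \eqref{rep} with $m=-kr$. The codimension of $\Theta H^p_r$ in
$H^p_r$ is $\deg b$. So the equality $T_GT_{\ph^k}=T_{G_0}T_\Theta$ gives
$\Ind T_G=-m-\deg b$.

Conversely, assume \eqref{rep}. Then $\psi$ is continuous. Put
$h=|g|^{1/r}e^{i\psi}$ and
\[
G=\operatorname{diag}(\ph^mb\,h,\ h,\ \dots,\ h).
\]
Then $G\in C^b_\rr$ and $\det G=g$. By Lemma~\ref{L5}(1), $T_h$ is
invertible. The operator $T_{\ph^mbh}$ equals $T_hT_{\ph^mb}$ if $m\ge0$,
and $T_{\ph^m}T_hT_b$ if $m<0$. Hence $T_G\in\Phi_+$ and
$\Ind T_G=-m-\deg b$.

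(2) The sufficiency is the last construction with $b=1$ and
$m=-\varkappa$. For the necessity, apply part (1). Now $b$ is a finite
Blaschke product and $\varkappa=-m-\deg b$. The function
$b\,\ph^{-\deg b}$ has the form $\bar d/d$ with $d\in\CG H^\infty$
rational. Its argument is $\mathrm{const}-2\CH\log|d|$, and this can be
absorbed in $r\psi$ by multiplying the $A_p$ weight by $|d|^{p/r}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The logarithm of an $A_p$ weight is in $\BMO$, and $\CH$ is an
isomorphism of $\BMO$ modulo constants. Conversely, if $f\in\BMO$, then
$e^{\eps f}\in A_p$ for all small $\eps$, by the John--Nirenberg
inequality (see \cite{GR}). Hence $\bigcup_rr\CK_p=\BMO$. Since $\arg\ph$
is bounded, it only remains to show that every continuous nondecreasing
function $v$ differs by a bounded function from the argument of a
meromorphic inner function. Much finer statements of this kind are known
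\cite{DG}, but this one is immediate.

For each integer $n$ with $2\pi n\in v(\R)$, choose $x_n$ with
$v(x_n)=2\pi n$. These points have no finite accumulation point, so they
lie in disjoint open intervals $J_n$. Choose $0<y_n<2^{-|n|}$ so small
that
\[
\Big|\pi+2\arctan\frac{x-x_n}{y_n}-2\pi\chi_{(x_n,\infty)}(x)\Big|
<2^{-|n|},\qquad x\notin J_n .
\]
The Blaschke product $b$ with zeros $x_n+iy_n$ is meromorphic, and the
oscillation of $v-\arg b$ on $\R$ is bounded by an absolute constant.
\end{proof}

\section{Mean winding numbers}

The mean winding numbers of \cite{Y} are formed with dilations of a fixed
test function. To locate the index, we average over the scales as well.
For a locally integrable real function $\theta$, $y\in\R$ and $0<S<T$,
put
\[
W(\theta;y,S,T)=\frac1{2\pi}\int_S^T
\big(\theta(y+x)-\theta(y-x)\big)\,\frac{dx}x .
\]

\begin{dfn}
Let $G\in\CG C^b_\rr$. The upper and lower \emph{logarithmic mean winding
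numbers} $\uw(G)$ and $\lw(G)$ are the upper and lower limits of
\[
\frac{W(\arg\det G;\,0,1,T)}{\log T}\qquad\text{as }T\to+\infty .
\]
\end{dfn}

If $\arg\det G$ has limits at $\pm\infty$, both numbers are equal to its
total increment divided by $2\pi$.

\begin{thm}\label{T3}
Let $G\in C^b_\rr$, and let $T_G$ be semi-Fredholm on $H^p_r$.

(1) If $\Ind T_G=\mp\infty$, then $\lw(G)=\uw(G)=\pm\infty$.

(2) If $\Ind T_G$ is finite, then
\[
-\frac rp<\lw(G)+\Ind T_G\le\uw(G)+\Ind T_G<\frac rq .
\]
Both bounds are best possible for all $p$ and $r$.
\end{thm}

Thus a semi-Fredholm operator $T_G$ is Fredholm exactly when $\lw(G)$ is
finite. The interval in (2) has length $r$. For $r=1$ we therefore get an
index formula: $\Ind T_G$ is the only integer between $-1/p-\lw(G)$ and
$1/q-\lw(G)$.

\begin{lem}\label{L6}
For each $\psi\in\CK_p$, there are $\eps>0$ and $C$ such that
\[
\Big(-\frac1p+\eps\Big)\log\frac TS-C\le W(\psi;y,S,T)
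\le\Big(\frac1q-\eps\Big)\log\frac TS+C
\]
for all $y\in\R$ and $0<S<T$.
\end{lem}

\begin{proof}
Let $\psi=c-\frac2p\CH\log w$, and let $u$ be the Poisson integral of
$\log w$. The conjugate Poisson integral of $\psi$ is $\frac2pu$ plus a
constant. Therefore
\[
\frac{u(y+iT)-u(y+iS)}p=\frac1{2\pi}\int_\R
\Big(\frac x{x^2+S^2}-\frac x{x^2+T^2}\Big)\psi(y+x)\,dx .
\]
The kernel here differs from $x^{-1}\chi_{\{S<|x|<T\}}$ by
$S^{-1}\eta(x/S)-T^{-1}\eta(x/T)$, where
$\eta(x)=x/(x^2+1)-x^{-1}\chi_{\{|x|>1\}}$. The function $\eta$ is odd,
bounded and $O(|x|^{-3})$, and $\psi\in\BMO$. So the right side equals
$W(\psi;y,S,T)+O(1)$, uniformly in $y$, $S$, $T$.

Let $w_T$ be the mean of $w$ over $[y-T,y+T]$. We use three standard
properties of $A_p$ weights \cite{GR}. First, $u(y+iT)=\log w_T+O(1)$.
Second, $w\in A_{p-\gamma}$ for some $\gamma>0$. Third, $w$ satisfies a
reverse H\"older inequality. The last two give, for a small $\gamma>0$,
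\[
C^{-1}(T/S)^{-1+\gamma}\le w_T/w_S\le C\,(T/S)^{p-1-\gamma}.
\]
The assertion follows with $\eps=\gamma/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem~\ref{T1}, $G\in\CG C^b_\rr$. Take the representation
\eqref{rep} for $g=\det G$ with $\Ind T_G=-m\mp\deg b$. As $x\to+\infty$,
the difference $\arg b(x)-\arg b(-x)$ tends to $2\pi\deg b$. Hence
\[
\frac{W(\pm\arg b+m\arg\ph;\,0,1,T)}{\log T}\longrightarrow
m\pm\deg b=-\Ind T_G .
\]
Lemma~\ref{L6}, applied to the remaining term $r\psi$, gives (1) and the
inequalities in (2).

If $-1/p<\beta<1/q$, then $|x+i|^{\beta p}\in A_p$, so
$\beta\arg\ph\in\CK_p$. By Lemma~\ref{L5}(1), $T_G$ is invertible for
$G=\ph^\beta\one$. For this symbol $\lw(G)=\uw(G)=r\beta$, so the bounds
cannot be improved.
\end{proof}

Lemma~\ref{L6} also shows that, for every fixed $r$ and $p$, condition
\eqref{rep} is strictly stronger than the conclusion of Theorem~\ref{A}.
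Take a continuous real function $\theta$ with $|\theta|\le\pi r/p$ and
\[
\theta(4n+x)=-\frac{\pi r}p\operatorname{sign}x
\qquad\text{for }2^{-n}\le|x|\le1,\quad n=1,2,\dots
\]
Then $\theta\in\BMO$ and $W(\theta;4n,2^{-n},1)=-(r/p)\log2^n$. Suppose
that $\theta$ had the form \eqref{rep} with the upper sign. Since
$\arg b$ is nondecreasing and $\arg\ph$ is Lipschitz, the same quantity
would be at least $r(\eps-1/p)\log2^n-C$, which is false for large $n$.
So $e^{i\theta}$ is not the determinant of any $G\in C^b_\rr$ with
$T_G\in\Phi_+(H^p_r)$.

\section{Some related questions}

The conditions in Theorems \ref{T1} and \ref{T2} involve an inner factor
that is not given by an explicit formula. In particular, we do not solve
Problem~1 of \cite{Y}, which asks for a description of $\BMO^\pm$ in real
variable terms.

\medskip
\noindent\textbf{Problem 1.}\enspace Describe the functions of the form
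\eqref{rep} without reference to inner functions.

\medskip
The proof of Corollary~\ref{cor} shows that one size $r$, depending only
on $p$, serves for all functions $g$ with nondecreasing argument.

\medskip
\noindent\textbf{Problem 2.}\enspace What is the least such $r$?

\medskip
Our constants depend on $r$ through the theory of matrix weights, whereas
Nehari's theorem holds in any dimension.

\medskip
\noindent\textbf{Problem 3.}\enspace Can $G_0$ in Theorem~\ref{T1}(1) be
chosen so that $\|T_{G_0}^{-1}\|$ is bounded in terms of $p$,
$\|G\|_\infty$ and the lower bound of $T_G$ alone, independently of $r$?

\end{document}
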